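\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\CO{\mathbb C}
\def\RE{\mathbb R}
\def\vs{\mathsf v}
\def\p{\par\noindent}
\def\G{\mathcal G}
\def\V{\mathscr V}
\def\K{\mathscr K}
\def\M{\mathcal M}
\def\la{\langle}
\def\ra{\rangle}
\begin{document}

\title[Moving Point Interactions: Optimal Regularity]{Optimal Regularity
for the Schr\"odinger Equation with Moving Point Interactions in Three
Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} Primary 35Q41, 47D08;
Secondary 47B25, 81Q10}
\thanks{{\it Key words and phrases.} Moving point interactions, unitary
propagators, rough trajectories.}

\begin{abstract}
For any finite number of non-colliding point interactions in $\RE^3$ we
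prove that the Schr\"odinger equation defines a continuous flow on the form
domains if and only if the trajectories are locally in $H^{5/4}$ and the
strengths are locally in $H^{1/4}$. For the boosted operator domains the
exact exponents are $7/4$ and $3/4$. A unitary propagator exists for all
little-H\"older trajectories of exponent $1/2$, and we determine when it
differs from the free one.
\end{abstract}

\maketitle

\section{Introduction}
We write $\la\cdot,\cdot\ra$ for the $L^2$ scalar product, in space or in
time, antilinear in the first entry. The Sobolev spaces and their local and
compactly supported versions are $H^\sigma$, $H^\sigma_{loc}$, $H^\sigma_c$.
We put $\la k\ra=(1+|k|^2)^{1/2}$, $D=-i\nabla$ and
$$\G(x)=\frac{e^{-|x|}}{4\pi|x|}\,,\qquad x\in\RE^3\,.$$
The Hamiltonian $H_{\alpha,y}$ with point interactions of strengths
$\alpha_1,\dots,\alpha_N\in\RE$ at distinct points $y_1,\dots,y_N\in\RE^3$ is
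given by the following closed form (see \cite{AGHH}, \cite{T}). Its domain
consists of the functions $\psi=\phi+\sum_jq_j\G(\cdot-y_j)$ with
$\phi\in H^1(\RE^3)$ and charges $q\in\CO^N$, and
$$
F_{\alpha,y}(\psi,\psi)+\|\psi\|_2^2=\|\phi\|_{H^1}^2
+\sum_j\Big(\alpha_j+\frac1{4\pi}\Big)|q_j|^2
-\sum_{j\ne l}\G(y_j-y_l)\,\bar q_jq_l\,.
$$

Now let the parameters depend on time. Our standing assumptions are
$$
y_j\in C(\RE;\RE^3)\,,\qquad y_j(t)\ne y_l(t)\ \ (j\neq l)\,,\qquad
\alpha_j\in L^2_{loc}(\RE;\RE)\,.
$$
We write $H(t)$ and $F(t)$ for the operator and the form at time $t$, and
$\vs_j=\dot y_j$. The weak Schr\"odinger equation is
\begin{equation}\label{weak}
\Big(\chi,i\frac{d\psi}{dt}\Big)_t=F(t)(\chi,\psi(t))\,,\qquad
\chi\in D(F(t))\,,
\end{equation}
where $(\cdot,\cdot)_t$ pairs $D(F(t))$ with its dual (see Remark
\ref{formeq}). The known results are due to Dell'Antonio, Figari and Teta
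\cite{DFT} and to Posilicano \cite{P}.

\begin{theorem}\label{old} Let $\alpha$ be constant.\p
1) {\rm\cite{DFT}} If the curves are $C^3$ and uniformly separated, then
\eqref{weak} is uniquely solvable for smooth, compactly supported data
vanishing near the centres, and the solution maps extend to unitary
operators.\p
2) {\rm\cite{P}} If $N=1$ and $y\in C^2$, then \eqref{weak} is solved by a
unitary propagator which restricts to a continuous flow on the form domains.
If $y\in C^3$, it also preserves the family of boosted domains
$e^{i\vs(t)\cdot x/2}D(H(t))$.
\end{theorem}

The existence of a flow on the form domains was conjectured in \cite{DFT} for
every $N$. The question of the optimal smoothness of the curves was raised
there as well. We know of no later improvement of Theorem \ref{old}; the
conditions $C^2$ and $C^3$ are still the ones quoted in \cite{AET}. In one
dimension, moving point interactions are studied in \cite{NZ}. For a fixed
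centre on the line, Hmidi, Mantile and Nier \cite{HMN} proved that
$\alpha\in H^{1/4}_{loc}$ and $\alpha\in H^{3/4}_{loc}$ suffice for a flow on
the form domain and on the operator domain respectively (see also
\cite{CMP}). Ordinary potentials in rough motion are treated in \cite{BS}.

We prove the conjecture for every $N$, under conditions which are necessary
as well as sufficient (Theorem \ref{main}):
\begin{align*}
\text{flow on the form domains}&\iff
y\in H^{5/4}_{loc}\ \text{ and }\ \alpha\in H^{1/4}_{loc}\,,\\
\text{flow on the boosted domains}&\iff
y\in H^{7/4}_{loc}\ \text{ and }\ \alpha\in H^{3/4}_{loc}\,.
\end{align*}
The first equivalence needs only the standing assumptions. In the second one
$\vs$ and $\alpha$ are taken continuous, so that the domains are defined.

The unitary propagator itself exists for much rougher curves (Theorem
\ref{L2}). It is enough that
\begin{equation}\label{R}
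|y(t)-y(s)|=o(|t-s|^{1/2})\quad\text{as $t-s\to0$, locally uniformly,}
\end{equation}
and it is then the strong limit of the propagators of the mollified problems.
We give an exact criterion for it to be the free propagator. On the H\"older
scale the threshold is $3/4$: the interaction is always felt if
$y\in C^\gamma$ with $\gamma>3/4$, while along some $C^{3/4}$ curves it has
no effect at all. We do not treat collisions, nor the $L^2$ theory for curves
violating \eqref{R}.

The proof in \cite{P} applies Kisy\'nski's theorem in the frame of the
centre. We return instead to the equation for the charges, as in \cite{SY}
and \cite{DFT}, and we study it in fractional Sobolev spaces, as was done for
fixed centres in \cite{ADFT} and \cite{HMN}. There are two main new points.
First, the term produced by the motion need not be a small perturbation, but
it has a definite complex phase, so that the charge equation is coercive in a
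space adapted to the curves (Section 2). Second, the regularity of a curve can
be read from the wave it emits in directions that miss the other centres
(Section 4).

Standard facts on Sobolev spaces are listed in the Appendix as (A1)--(A4).
Estimates are made on an arbitrary bounded time interval, on which the
constants implicit in $\lesssim$ may depend. We denote by
$\rho_h=h^{-1}\rho(\cdot/h)$ a nonnegative mollifier in time, supported in
$[-h,h]$.

\section{The charge operator along rough curves}
Fix a radial $J\in C_0^\infty(\RE^3)$, supported in the unit ball, with
$J\ge0$, $\hat J\ge0$, $\int J=1$. Put
$J_\epsilon=\epsilon^{-3}J(\cdot/\epsilon)$ and
$c_\epsilon=\int J_\epsilon(x)(4\pi|x|)^{-1}dx$. We use a version of
\eqref{weak} which contains no derivative of $y$. It consists of the
distributional equation
\begin{equation}\label{pde}
i\partial_t\psi=-\Delta\psi-\sum_jq_j(t)\,\delta_{y_j(t)}
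\end{equation}
and of the boundary condition
\begin{equation}\label{bc}
\lim_{\epsilon\downarrow0}\sum_j\int\bar p_j(t)
\big[(J_\epsilon*\psi(t))(y_j(t))-(c_\epsilon+\alpha_j(t))q_j(t)\big]dt=0\,,
\end{equation}
for test functions $p$ to be specified. This is the usual condition
$\psi\sim q_j((4\pi|x-y_j|)^{-1}+\alpha_j)$, averaged over spheres and in
time. The equivalence with \eqref{weak} is checked in Remark \ref{formeq}.

Define the mutually adjoint operators
$$
(Tf)_j(t)=(e^{it\Delta}f)(y_j(t))\,,\qquad
Sq=\sum_j\int q_j(s)\,e^{-is\Delta}\delta_{y_j(s)}\,ds\,,
$$
and put $S_tq=S(1_{(-\infty,t]}q)$. For integrable $q$, the solutions of
\eqref{pde} are
\begin{equation}\label{duh}
\psi(t)=e^{it\Delta}(f+iS_tq)\,.
\end{equation}
Let $P(t,x)=(4\pi it)^{-3/2}e^{i|x|^2/4t}$ and $P^\epsilon=J_\epsilon*P$. Then
\eqref{duh} gives
\begin{equation}\label{trace}
(J_\epsilon*\psi(t))(y_j(t))-c_\epsilon q_j(t)
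=\big(T(J_\epsilon*f)-K^\epsilon q\big)_j(t)\,,
\end{equation}
$$
(K^\epsilon q)_j(t):=c_\epsilon q_j(t)
-i\sum_l\int_{-\infty}^tP^\epsilon(t-s,y_j(t)-y_l(s))\,q_l(s)\,ds\,.
$$

In the rest of this section we assume \eqref{R}. Put
$$
r_j(t,s)=\frac{|y_j(t)-y_j(s)|^2}{|t-s|^{5/2}}\,,\qquad
w_j(t)=\int_{|t-s|<1}r_j(t,s)\,ds\in[0,\infty]\,.
$$
For a compact interval $I$, let $\V(I)$ be the Hilbert space of those
$q\in H^{1/4}(\RE;\CO^N)$ which vanish outside $I$ and satisfy
$$
\|q\|_\V^2:=\|q\|^2_{H^{1/4}}+\sum_j\int w_j|q_j|^2<\infty
\qquad(\infty\cdot0=0)\,.
$$
By (A2), $t\mapsto1_{(-\infty,t]}q$ is continuous in $\V(I)$ for each
$q\in\V(I)$.

We first treat the interaction between two different centres. For $j\ne l$
and a function $V(t,x)$, extended by zero to $t\le0$, write
$$[V]g(t)=\int V(t-s,y_j(t)-y_l(s))\,g(s)\,ds\,.$$
Let $\tau\le1$ be dyadic and $h=\tau^2$. We say that a $\tau$-dependent $V$
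is in $\K^n$ if $V=(h\partial_t)^nW$, where $W$ is smooth, is supported in
$\tau/2\le t\le2\tau$, and satisfies
$$|(h\partial_t)^a(\tau\nabla)^bW|\le C_{ab}\,\tau^{-3/2}\qquad(a,b\ge0)\,.$$

Choose $d>0$ and a dyadic $\tau_0\le1$ such that
$d\le|y_j(t)-y_l(s)|\le1/d$ whenever $j\ne l$ and $|t-s|\le2\tau_0$.
Computing $\frac12\int_0^t(t-u)^2P(u,x)\,du$ along the arc $u=t/(1+i\xi t)$,
$\xi>0$, we find that $P=\partial_t^3Q$ for $t>0$, $x\ne0$, where
$$
Q(t,x)=c\,t^{9/2}e^{i|x|^2/4t}
\int_0^\infty\xi^2(1+i\xi t)^{-5/2}e^{-\xi|x|^2/4}\,d\xi\,.
$$
The last integral is smooth in $t\ge0$, $x\ne0$. Take
$\theta\in C_0^\infty(\RE^3\setminus\{0\})$ equal to one for
$d/2\le|x|\le2/d$, and a dyadic partition of unity $\zeta(t/\tau)$ with
$\zeta\in C_0^\infty(\frac12,2)$. Then
\begin{equation}\label{dyadic}
P=\sum_{\tau\le\tau_0}P_\tau+P_\infty\,,\qquad
P_\tau:=\theta\,\partial_t^3\big(\zeta(t/\tau)Q\big)\in\K^3\,.
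\end{equation}
Here $P_\infty$ is smooth for $t>0$ and vanishes where $t\le\tau_0$ and
$\theta=1$.

\begin{lemma}\label{off}
If $V\in\K^2$, then
$|\la p_j,[V]q_l\ra|\lesssim\tau^{1/2}\|p\|_\V\|q\|_\V$.
\end{lemma}
\begin{proof}
For a measure $\mu$ on $\RE^3$ let $|\mu|_\tau$ be the supremum of
$|\int f\,d\mu|$ over $\|f\|_\infty+\tau\|\nabla f\|_\infty\le1$. For a family
$\mu_s$ put $\|\mu\|_\tau^2=\int|\mu_s|_\tau^2\,ds$. If $V\in\K^0$, Young's
inequality shows that
$$
B_V(\nu,\mu):=\iint dt\,ds\iint V(t-s,x-x')\,\nu_t(dx)\,\mu_s(dx')
$$
is $O(\tau^{-1/2}\|\nu\|_\tau\|\mu\|_\tau)$. We have to estimate $B_V$ at
$\nu_t=\bar p_j(t)\delta_{y_j(t)}$ and $\mu_s=q_l(s)\delta_{y_l(s)}$. Split
$\mu=\mu^0+\mu^1$ with $\mu^0=\rho_h*\mu$, and likewise $\nu$. Since
$$
|\mu_s-\mu_{s'}|_\tau\le|q_l(s)-q_l(s')|
+h^{-1/2}|q_l(s)|\,|y_l(s)-y_l(s')|\,,
$$
we have, by (A1),
$$
\|h\dot\mu^0\|_\tau^2+\|\mu^1\|_\tau^2\lesssim
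\frac1h\iint_{|s-s'|<h}|\mu_s-\mu_{s'}|_\tau^2\,ds\,ds'
\lesssim h^{1/2}\|q\|_\V^2\,,
$$
and the same for $\nu$. In each of the four terms $B_V(\nu^a,\mu^b)$, move
one derivative $h\partial_t$ from $V$ onto every factor with index $0$. Each
term is then $O(\tau^{-1/2}h^{1/2}\|p\|_\V\|q\|_\V)$.
\end{proof}

\begin{theorem}\label{charge}
For $p,q\in\V(I)$ the limit
$\la p,Kq\ra:=\lim_{\epsilon\downarrow0}\la p,K^\epsilon q\ra$ exists, and it
is a bounded form on $\V(I)$. The map $S:\V(I)\to L^2(\RE^3)$ is bounded, and
\begin{equation}\label{optical}
\|Sq\|_2^2=-2\,{\rm Im}\,\la q,Kq\ra\,.
\end{equation}
For all sufficiently short subintervals $I$ of a given bounded interval,
\begin{equation}\label{coercive}
{\rm Re}\,\big(e^{3\pi i/8}\la q,(K+\alpha)q\ra\big)\ge c\,\|q\|_\V^2\,,
\qquad c>0\,.
\end{equation}
\end{theorem}
\begin{proof}
Write $K^\epsilon=K_0^\epsilon+R^\epsilon+Z^\epsilon$. Here $K_0^\epsilon$ is
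the diagonal part for centres at rest, $R^\epsilon$ is the rest of the
diagonal part, and $Z^\epsilon$ contains the terms $l\ne j$.

On $e^{-i\omega t}$ the operator $K_0^\epsilon$ acts as multiplication by
$$
\int J_\epsilon(x)\,\frac{1-e^{i\sqrt\omega|x|}}{4\pi|x|}\,dx\,,\qquad
\sqrt\omega:=i\sqrt{|\omega|}\ \text{ if }\omega<0\,.
$$
This is bounded by $|\omega|^{1/2}/4\pi$ and tends to $-i\sqrt\omega/4\pi$.
We call $K_0$ the Fourier multiplier with this limiting symbol.

The kernel of $R^\epsilon$ is $-i(P^\epsilon(u,x)-P^\epsilon(u,0))$, with
$u=t-s>0$ and $x=y_j(t)-y_j(s)=O(u^{1/2})$. For $|z|\lesssim u^{1/2}$ we have
$|\nabla^2P^\epsilon(u,z)|\lesssim u^{-5/2}$. This follows from the formula
for $P$ if $\epsilon^2\le u$, and from the Fourier bound $C\epsilon^{-5}$
otherwise. As $P^\epsilon$ is even in $x$, the kernel is $O(r_j(t,s))$
uniformly in $\epsilon$. By Cauchy--Schwarz and dominated convergence,
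$R^\epsilon$ tends to a bounded form $R$ with kernel
\begin{equation}\label{Rker}
R_j(t,s)=-iP(t-s,0)\big(e^{i|y_j(t)-y_j(s)|^2/4(t-s)}-1\big)\,,\qquad s<t\,.
\end{equation}

Into $Z^\epsilon$ we insert \eqref{dyadic}. For fixed small $\epsilon$ the
series may be integrated termwise, because $J_\epsilon*P_\tau=O(\tau^\infty)$
by non-stationary phase in $x$. Moreover $J_\epsilon*P_\tau\in\K^3$ uniformly
in $\epsilon$. By Lemma \ref{off}, $Z^\epsilon$ tends to the bounded form with
entries
$$Z_{jl}=-i\sum_{\tau\le\tau_0}[P_\tau]-i[P_\infty]\,.$$
Thus $K=K_0+R+Z$. The definition of $K^\epsilon$ gives
$$
-2\,{\rm Im}\,\la q,K^\epsilon q\ra
=(2\pi)^{-3}\int\hat J(\epsilon k)\,|\widehat{Sq}(k)|^2\,dk\,.
$$
So $Sq\in L^2$ by Fatou's lemma, and \eqref{optical} follows.

To prove \eqref{coercive}, let $\eta$ be the $C^{1/2}$ seminorm of $y$ on
$I$. By \eqref{R} it tends to zero with $|I|$. On $I\times I$, \eqref{Rker}
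gives
$$R_j=c_0e^{-3\pi i/4}\,r_j\,(1+O(\eta^2))\,,\qquad c_0>0\,.$$
Replacing $\bar q_j(t)q_j(s)$ by $\frac12(|q_j(t)|^2+|q_j(s)|^2)$ costs at
most $|q_j(t)-q_j(s)|(|q_j(t)|+|q_j(s)|)$. Since
$r_j\le\eta^2|t-s|^{-3/2}$, Cauchy--Schwarz yields
$$
\la q,Rq\ra=\frac{c_0}2e^{-3\pi i/4}X+O(\eta)\|q\|_\V^2\,,\quad
X:=\sum_j\iint_{I\times I}r_j(t,s)|q_j(t)|^2ds\,dt\,.
$$
The symbol of $K_0$ has argument $0$ or $-\pi/2$. If $|I|\le\tau_0$, only the
terms $\tau\le2|I|$ contribute to $Z$. With the seminorm $[q]_{1/4}$ of (A1),
the left side of \eqref{coercive} is therefore at least
$$
c\big([q]_{1/4}^2+X\big)
-C\big(\eta+|I|^{1/2}+\|\alpha\|_{L^2(I)}\big)\|q\|_\V^2\,.
$$
Finally $\|q\|_\V^2\lesssim[q]^2_{1/4}+X$. Indeed
$\|q\|_2\lesssim\|q\|_4\lesssim[q]_{1/4}$, and for $s\notin I$, $|t-s|<1$, we
have $r_j(t,s)|q_j(t)|^2\lesssim|q_j(t)-q_j(s)|^2|t-s|^{-3/2}$.
\end{proof}

\section{The charge operator along Sobolev curves}
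From now on $m\in\{1,2\}$, and
$$\beta_1=\tfrac14\,,\qquad\beta_2=\tfrac34\,.$$
Define
$$
\G^1_j(t)=\G(\cdot-y_j(t))\,,\qquad
\G^2_j(t)=\Big(1+\frac i2\,\vs_j(t)\cdot(\cdot-y_j(t))\Big)\G_j^1(t)\,.
$$
Whenever $m=2$ we assume that $y\in C^1$ and that $\alpha$ is continuous. Let
$D_m(t)$ be the space of functions
$$\psi=\phi+\sum_jq_j\G_j^m(t)\,,\qquad(\phi,q)\in H^m(\RE^3)\oplus\CO^N\,,$$
normed through the coordinates $(\phi,q)$, and subject for $m=2$ to the
conditions
$$
B_j(t)\psi:=\Big(\phi+\sum_{l\ne j}q_l\G^2_l(t)\Big)(y_j(t))
-\Big(\alpha_j(t)+\frac1{4\pi}\Big)q_j=0\,.
$$
Thus $D_1(t)=D(F(t))$. If $N=1$ then $D_2(t)=e^{i\vs(t)\cdot x/2}D(H(t))$,
because $(e^{i\vs\cdot x/2}-1-\frac i2\vs\cdot x)\G$ lies in $H^2$ and
vanishes at the origin.

A {\it solution of class $m$} on an open interval $I$ is a function
\begin{equation}\label{ansatz}
\psi(t)=\phi(t)+\sum_jq_j(t)\G^m_j(t)\,,\qquad
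(\phi,q)\in C(I;H^m\oplus\CO^N)\,,
\end{equation}
which satisfies \eqref{pde}, and \eqref{bc} for all
$p\in C_0^\infty(I;\CO^N)$. For $m=2$ the bracket in \eqref{bc} tends locally
uniformly to $B_j(t)\psi(t)$, so that \eqref{bc} means $\psi(t)\in D_2(t)$
for all $t$. Since $x\G\in H^1$, a solution of class 2 is also of class 1.

Let $\M$ be the uncentred maximal operator on the time interval under
consideration. If $\vs\in H^{1/4}_{loc}\subset L^4_{loc}$, then
$y\in C^{3/4}$ and $w_j\lesssim(\M\vs_j)^2\in L^2_{loc}$. Hence the norm of
$\V(I)$ is equivalent to that of $H^{1/4}$, and $K$ is an operator from
$H^{1/4}_c$ to $H^{-1/4}_{loc}$.

\begin{lemma}\label{traces}
1) For any curves, any $b\in C_0^\infty(\RE^3)$ and $0<\ell\le1$,
\begin{equation}\label{block}
\|T\,b(\ell D)f\|_{L^2(\RE)}\le C_b\,\ell^{-1/2}\|f\|_2\,.
\end{equation}
In particular $T:H^1\to L^2$ and $S:L^2_c\to H^{-1}$ are bounded.\p
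2) If $\vs\in H^{1/4}_{loc}$, then $T:H^m\to H^{\beta_m}_{loc}$ for $m=1,2$,
$S:H^{1/4}_c\to L^2$ and $S:H_c^{-1/4}\to H^{-1}$ are bounded.
\end{lemma}
\begin{proof}
The product of $Tb(\ell D)$ with its adjoint has a kernel bounded by
$C\ell^{-3}\la(t-s)/\ell^2\ra^{-3/2}$. This proves \eqref{block}. The rest of
1) follows by dyadic summation and duality.

In case 2), Theorem \ref{charge} gives $S:H^{1/4}_c\to L^2$, hence
$T:L^2\to H^{-1/4}_{loc}$. For $f\in H^2$ we have
$\frac d{dt}Tf=iT\Delta f+\vs\cdot T\nabla f$, and by 1) the last term is in
$L^{4/3}_{loc}\subset H^{-1/4}_{loc}$. So $T:H^2\to H^{3/4}_{loc}$.
Interpolation and duality give the other two bounds.
\end{proof}

\begin{lemma}\label{lower}
Let $\vs\in H^{\beta_m}_{loc}$ and $\sigma\ge1/4$. Then $L:=K-K_0$, its
adjoint $L^*$, and multiplication by any function in $H^{\beta_m}_{loc}$ are
bounded from $H_c^\sigma$ to $H_{loc}^{\min(\sigma-3/8,\,\beta_m)}$.
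\end{lemma}
\begin{proof}
The claim on multiplication is (A3). Time reversal and complex conjugation
turn $L^*$ into the operator $L$ of the reversed curves. So it suffices to
treat $R$ and $Z$, for $1/4\le\sigma\le\beta_m+3/8$.

Put $z_u(t)=\int_0^1\vs_j(t-\xi u)\,d\xi$. By \eqref{Rker},
$$
(Rg)_j(t)=\int_0^\infty b_u(t)g_j(t-u)\,du\,,\qquad
b_u=-iP(u,0)\big(e^{iu|z_u|^2/4}-1\big)\,.
$$
Locally, $z_u$ is bounded in $H^{\beta_m}$ and $|z_u|\le Cu^{-1/4}$. On the
ball $|z|\le Cu^{-1/4}$ the map $z\mapsto e^{iu|z|^2/4}-1$ has Lipschitz
constant $O(u^{3/4})$. By (A1), $b_u$ is $O(u^{-3/4})$ in
$H^{\beta_m}_{loc}$. This is integrable at $u=0$, so the claim for $R$
follows from the one on multiplication.

The operator $[P_\infty]$ maps $L^2_c$ into $H^1_{loc}$. For the other terms
of $Z$ we use the local norm $\|F\|_{(h)}=\|F\|_2+h\|\dot F\|_2$. We claim
that
\begin{equation}\label{A}
\|[V]g\|_{(h)}\lesssim\tau^{-1/2}h^\sigma\|g\|_{H^\sigma}\,,\qquad
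0\le\sigma\le\beta_m+\tfrac12\,,\quad V\in\K^{\lceil2\sigma\rceil}\,.
\end{equation}
For $\sigma=0$ this follows from
$\|[V]g\|_2\lesssim\tau^{-1/2}\|g\|_2$, from
$\|[V]g\|_\infty\lesssim\tau^{-1}\|g\|_2$, and from
$$h\tfrac d{dt}[V]g=[h\partial_tV]g+\tau\,\vs_j\cdot[\tau\nabla V]g\,.$$
If $V=h\partial_tW$, an integration by parts gives
\begin{equation}\label{ibp}
[V]g=h[W]\dot g-h^{1/2}[\tau\nabla W]\cdot(\vs_lg)\,.
\end{equation}
For $1/2\le\sigma\le1$, apply \eqref{ibp} to $g_h=\rho_h*g$, and use
$$
\|g-g_h\|_2+h\|\dot g_h\|_2\lesssim h^\sigma\|g\|_{H^\sigma}\,,\qquad
\|\vs_lg_h\|_{H^{\sigma-1/2}}\lesssim\|g\|_{H^\sigma}\,.
$$
This reduces \eqref{A} to the exponents $0$ and $\sigma-1/2$. We obtain first
$\sigma=1/2$, then $\sigma<1/2$ by interpolation, and then the admissible
$\sigma\le1$. For $\sigma>1$, \eqref{ibp} applied to $g$ reduces \eqref{A} to
the exponents $\sigma-1$ and $\sigma-1/2$. The claim is proved.

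Now $\|F\|_{H^\beta}\lesssim h^{-\beta}\|F\|_{(h)}$ for $0\le\beta\le1$. So
$[P_\tau]:H^\sigma_c\to H_{loc}^{\sigma-3/8}$ has norm $O(\tau^{1/4})$ when
$3/8\le\sigma\le\beta_m+3/8$. On $H^{1/4}_c$ its norm is $O(1)$ into
$L^2_{loc}$ by \eqref{A}, and $O(\tau^{1/2})$ into $H^{-1/4}_{loc}$ by Lemma
\ref{off}. By interpolation the bound $O(\tau^{1/4})$ holds for $\sigma=1/4$,
and then in the whole range. It is summable in $\tau$.
\end{proof}

The integrations by parts in the next proof are those of
\cite[Lemma 3.1]{DFT}.

\begin{lemma}\label{reconstruct}
Let $\vs\in H^{\beta_m}_{loc}$ and $g\in H_c^{\beta_m+1/2}$. Then
$$\phi(t):=ie^{it\Delta}S_tg-\sum_jg_j(t)\G_j^m(t)$$
is continuous in $H^m(\RE^3)$, and
$\|\phi(t)\|_{H^m}\lesssim\|g\|_{H^{\beta_m+1/2}}$.
\end{lemma}
\begin{proof}
By linearity take $N=1$. The Fourier transforms of $\G$ and
$\frac i2(\vs\cdot x)\G$ are $\la k\ra^{-2}$ and
$\vs\cdot k\,\la k\ra^{-4}$. Differentiating $e^{it|k|^2}\hat\phi(t,k)$ in
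$t$ and integrating back, we find for $m=1$
$$
e^{-it\Delta}\phi(t)=(1-\Delta)^{-1}
\big(S_t(ig-\dot g)+iD\cdot S_t(\vs g)\big)\,,
$$
and for $m=2$
\begin{align*}
e^{-it\Delta}\phi(t)={}&(1-\Delta)^{-1}S_t(ig-\dot g)
+(1-\Delta)^{-2}D\cdot S_t\big(i\vs g-\tfrac d{dt}(\vs g)\big)\\
&+i(1-\Delta)^{-2}\sum_{a,b=1}^3D_aD_b\,S_t(\vs^a\vs^bg)\,.
\end{align*}
If $m=1$, then $\dot g\in H^{-1/4}$ and $\vs g\in H^{1/4}$. If $m=2$, then
$\dot g$ and $\vs^a\vs^bg$ are in $H^{1/4}$, and
$\frac d{dt}(\vs g)\in H^{-1/4}$. Lemma \ref{traces} and (A2) complete the
proof.
\end{proof}

\section{The regularity forced by a single solution}
In this section only the standing assumptions are made.

\begin{lemma}\label{apriori}
Let $\psi$ have the form \eqref{ansatz} with $m=1$ and satisfy \eqref{pde} on
$I$. Suppose that no $q_j$ has a zero in $I$, or that $y\in C^{3/4}$. Then,
locally in $I$, we have $y\in C^{3/4}$ and $q\in C^{1/4}\cap H^{1/4}$.
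Moreover, on compact subintervals and for small $t-s=\ell^2$,
\begin{equation}\label{dq}
|q(t)-q(s)|^2\lesssim\ell\Big(\lambda_\ell(t)+\lambda_\ell(s)
+\ell^{-2}\int_s^t\lambda_\ell\Big)\,,
\end{equation}
where $\lambda_\ell(t)\ge0$ and $\int_0^1\lambda_\ell(t)\,d\ell/\ell$ are both
uniformly bounded.
\end{lemma}
\begin{proof}
The function
$$
\lambda_\ell(t)=\ell^2+\int\min\Big(\ell\la k\ra,\frac1{\ell\la k\ra}\Big)
\la k\ra^2|\hat\phi(t,k)|^2\,dk
$$
has the stated bounds. Let $\eta\in C_0^\infty(\RE^3)$ be real and
$\eta_\ell=\eta((\cdot-y_j(t))/\ell)$. By Cauchy--Schwarz,
$$
|\la(1-\Delta)^n\eta_\ell,\phi(t')\ra|\lesssim
\ell^{5/2-2n}\lambda_\ell(t')^{1/2}\qquad(n=1,2)\,,
$$
and $|\la(1-\Delta)\eta_\ell,\psi(t')\ra|\lesssim\ell^{-1/2}$. Equation
\eqref{pde} reads $i\dot\psi=(1-\Delta)\phi-\psi$. Pair it with
$(1-\Delta)\eta_\ell$ and integrate from $s$ to $t$. For small $\ell$ the
other centres lie outside the support of $\eta_\ell$. Hence
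$$
\Big|q_j(t)\eta(0)-q_j(s)\,\eta\Big(\frac{y_j(s)-y_j(t)}\ell\Big)\Big|^2
$$
is bounded by a multiple of the right side of \eqref{dq}, which is $O(\ell)$.

Suppose that $q_j$ has no zero. Taking $\eta$ supported in the unit ball,
with $\eta(0)=1$, shows that $|y_j(t)-y_j(s)|<\ell$ for small $\ell$. Taking
next $\eta$ equal to a coordinate function on the unit ball gives
$|y_j(t)-y_j(s)|\lesssim\ell^{3/2}$. Thus $y\in C^{3/4}$ in both cases. Now
taking $\eta=1$ on the unit ball gives \eqref{dq}. It implies
$q\in C^{1/4}$ and, by (A1), $q\in H^{1/4}$.
\end{proof}

\begin{lemma}\label{average}
Let $\psi$ have the form \eqref{ansatz} and satisfy \eqref{pde} on $I$. For
every $\chi\in C_0^\infty(I)$, both
$f_\chi:=\int\chi(t)e^{-it\Delta}\psi(t)\,dt$ and $S(\chi q)$ are in
$H^m(\RE^3)$.
\end{lemma}
\begin{proof}
By \eqref{pde}, $S(\chi q)=if_{\dot\chi}$. If $m=1$, then
$f_\chi\equiv(1-\Delta)^{-1}S(\chi q)$ modulo $H^1$, and
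$S(\chi q)\in H^{-1}$ by Lemma \ref{traces}. If $m=2$, then modulo $H^2$
$$
f_\chi\equiv(1-\Delta)^{-1}S(\chi q)+(1-\Delta)^{-2}D\cdot S(\chi\vs q)\,.
$$
Here $S(\chi q)\in H^1$ by the first case, and $S(\chi\vs q)\in H^{-1}$.
\end{proof}

\begin{theorem}\label{necessity}
Let $\psi$ be a solution of class $m$ on $I$ such that no $q_j$ has a zero in
$I$. Then $\vs,\alpha\in H^{\beta_m}_{loc}(I)$ and
$q\in H_{loc}^{\beta_m+1/2}(I)$. For $m=1$ the conclusion on $\vs$ does not
use \eqref{bc}.
\end{theorem}
\begin{proof}
The statement is local, so we may take $I$ short. When $m=2$ we may assume
that the case $m=1$ is already proved. Let $I_2\Subset I_1\Subset I$ be
arbitrary open intervals. Take a real $\chi\in C_0^\infty(I)$ equal to one on
$I_1$, and put $g=\chi q$.

{\it Step 1: the curves.} As $I$ is short, there is a closed double cone
$\Omega$ with nonempty interior which is disjoint from the closure of
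$$\{y_j(t)-y_l(s):\ j\ne l,\ s,t\in I\}\,.$$
Let $b(k)=\mu(|k|^2)a(k/|k|)$. Here $\mu\in C_0^\infty(\frac14,4)$ equals one
on $[\frac12,2]$, and $a\ge0$ is smooth, even, nonzero and supported in
$\Omega$. Put
$$\kappa(u,x)=(2\pi)^{-3}\int b(k)\,e^{ik\cdot x-iu|k|^2}\,dk\,.$$
Fix $j$. For small dyadic $h=\ell^2$ define
\begin{align*}
W_h(t)&=\ell^3\big(\nabla b(\ell D)e^{it\Delta}Sg\big)(y_j(t))\\
&=\sum_l\frac1\ell\int(\nabla\kappa)
\Big(\frac{t-s}h,\frac{y_j(t)-y_l(s)}\ell\Big)g_l(s)\,ds\,.
\end{align*}
Since $Sg\in H^m$ by Lemma \ref{average}, \eqref{block} gives
\begin{equation}\label{W}
\sum_hh^{-2(1+\beta_m)}\|W_h\|_2^2<\infty\,.
\end{equation}

In the terms $l\ne j$, the gradient of the phase satisfies
$|x-2uk|\gtrsim|x|+|u|\gtrsim1/\ell$ on the support of $b$. So these terms
are $O(h^\infty)$ on $I$. In the term $l=j$, Lemma \ref{apriori} gives
$|x|\le Ch^{1/4}|u|^{3/4}\le1+|u|/2$. In the region $|x|\le1+|u|/2$ all
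derivatives of $\kappa$ decay rapidly in $u$. As $\kappa$ is even in $x$,
Taylor's formula gives there
$$\nabla\kappa(u,x)=-\varphi(u)Ax+O\big(|x|^3\la u\ra^{-\infty}\big)\,,$$
$$
A=\int_{S^2}a(e)\,e\otimes e\,de\,,\qquad
\varphi(u)=\frac1{2(2\pi)^3}\int\omega^{3/2}\mu(\omega)e^{-iu\omega}\,d\omega\,.
$$
The matrix $A$ is positive definite, and $\int\varphi=0$. Put
$\varphi_h=h^{-1}\varphi(\cdot/h)$, $\delta y=y_j(t)-y_j(s)$ and
$\delta q=q_j(t)-q_j(s)$. For $t\in I_2$ we obtain
$$W_h(t)=q_j(t)\,A\,(\varphi_h*\chi y_j)(t)+O(e_h(t))+O(h^\infty)\,,$$
$$
e_h(t)=\frac1h\int_{I_1}\Big\la\frac{t-s}h\Big\ra^{-10}|\delta y|
\Big(|\delta q|+\frac{|\delta y|^2}h\Big)ds\,.
$$
For $0<\gamma<2$, Cauchy--Schwarz and summation over $h$ give
$$
\sum_hh^{-2\gamma}\|e_h\|^2_{L^2(I_2)}\lesssim E_\gamma:=
\iint_{I_1\times I_1}\frac{|\delta y|^2}{|t-s|^{1+2\gamma}}
\Big(|\delta q|^2+\frac{|\delta y|^4}{|t-s|^2}\Big)ds\,dt\,.
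$$
Since $q_j$ has no zero and $y_j$ is real, \eqref{W} and (A4) yield the
following criterion: {\it if $\gamma\le1+\beta_m$ and $E_\gamma<\infty$ for
every $I_1$, then $y_j\in H^\gamma_{loc}(I)$.}

By Lemma \ref{apriori} the bracket in $E_\gamma$ is $O(|t-s|^{1/2})$. Starting
from $y_j\in C^{3/4}\subset H^{1/2}_{loc}$, the criterion and (A1) give
$y_j\in H^{3/4}_{loc}$, and then $y_j\in H^1_{loc}$. Hence
$\M\vs_j\in L^2(I_1)$, and $|\delta y|\le|t-s|\,\M\vs_j(t')$ for every $t'$
between $s$ and $t$. The second part of the integrand of $E_{5/4}$ is then
$O(\M\vs_j(t)^2|t-s|^{-1/2})$, which is integrable. In the first part we
insert \eqref{dq}, taking as $t'$ the time at which $\lambda_\ell$ is
evaluated. Near the diagonal this bounds its integral by
$$
C\int_{I_1}\M\vs_j(t')^2\int_0^1\lambda_\ell(t')\,\frac{d\ell}\ell\,dt'
<\infty\,.
$$
So $y_j\in H^{5/4}_{loc}(I)$.

If $m=2$, then $|\delta y|\lesssim|t-s|$, and $q\in H^{3/4}_{loc}$ by the case
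$m=1$. So $E_{7/4}<\infty$ by (A1), and $y_j\in H^{7/4}_{loc}(I)$.

{\it Step 2: the strengths.} Sections 2 and 3 now apply inside $I$. (To have
curves defined on $\RE$, compose $y$ with a diffeomorphism $\RE\to I$ which is
the identity near the support of $\chi$.) Integrating
$\frac d{dt}(\chi e^{-it\Delta}\psi)$ shows that
$\psi(t)=e^{it\Delta}(f+iS_tg)$ on $I_1$, where $f\in H^m$ by Lemma
\ref{average}. Then \eqref{bc} and \eqref{trace} give
\begin{equation}\label{loc}
\alpha q+K_0g=Tf-Lg\qquad\text{on }I_1\,,
\end{equation}
with $Tf\in H^{\beta_m}_{loc}$. The operator $K_0$ is elliptic of order
$1/2$: if $K_0g\in H^\beta_{loc}(I_1)$, then
$g\in H^{\beta+1/2}_{loc}(I_1)$. We know that $q\in H^{1/4}_{loc}$ and
$\alpha q\in L^2_{loc}$. Since $I_1$ is arbitrary, \eqref{loc} and Lemma
\ref{lower} give $q\in H^{3/8}_{loc}(I)$, and then $q\in H^{1/2}_{loc}(I)$.

We shall show that, for $\sigma\ge1/2$ and
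$\beta=\min(\sigma-\frac7{16},\beta_m)$,
\begin{equation}\label{step}
q\in H^\sigma_{loc}(I)\quad\Longrightarrow\quad
\alpha\in H^\beta_{loc}(I)\,,\quad q\in H^{\beta+1/2}_{loc}(I)\,.
\end{equation}
Finitely many applications of \eqref{step} prove the theorem.

Let $\Pi_\pm$ be the projections onto the frequencies $e^{-i\omega t}$ with
$\pm\omega>0$. Then $K_0-K_0^*=2\Pi_+K_0$. Polarizing \eqref{optical} gives
$K-K^*=-iTS$. Since $Sg\in H^m$, Lemmas \ref{traces} and \ref{lower} imply
$$2\Pi_+K_0g=-iTSg-(L-L^*)g\in H^\beta_{loc}\,.$$
Put $u=\Pi_-K_0g_j\in H^{\sigma-1/2}(\RE)$. By \eqref{loc},
$\alpha_jq_j+u\in H^\beta_{loc}(I_1)$. Take a real
$\chi_1\in C_0^\infty(I_1)$ and let $z=\chi_1/q_j\in H^\sigma\cap C^{1/4}$. By
(A3), $z$ and $g_j$ are multipliers of $H^\beta$. Hence
$$\chi_1\alpha_j+zu\in H^\beta(\RE)\,.$$

Let $z=\sum_{M\ge1}z_M$ be a dyadic Littlewood--Paley decomposition. Since
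$\Pi_+u=0$, we have $\Pi_+(zu)=\sum_M\Pi_+(z_Mu_{\le CM})$, and the $M$-th
term has frequencies $O(M)$. Put $\sigma'=\min(\sigma,\frac{15}{16})$.
Estimating either factor in $L^\infty$, with Bernstein's inequality for
$u_{\le CM}$, we get
$$\|z_Mu_{\le CM}\|_2\lesssim\min\big(M^{-1/4},M^{1-2\sigma'}\big)\,.$$
If $\sigma<\frac{11}{16}$ then $\beta<\frac14$; otherwise
$\beta<2\sigma'-1$. In both cases $\Pi_+(zu)\in H^\beta$, and so
$\Pi_+(\chi_1\alpha_j)\in H^\beta$. As $\chi_1\alpha_j$ is real, it is itself
in $H^\beta$. Then $\alpha q\in H^\beta_{loc}$, and \eqref{loc} gives
$q\in H^{\beta+1/2}_{loc}$. This proves \eqref{step}.
\end{proof}

\section{The Schr\"odinger equation with moving point interactions}
Under \eqref{R}, we call $\psi\in C(I;L^2(\RE^3))$ an {\it $L^2$-solution} on
a compact interval $I$ if \eqref{pde} holds for some $q\in\V(I)$ and
\eqref{bc} holds for all $p\in\V(I)$. An $L^2$-solution on $\RE$ is one on
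every compact interval. By (A2), $L^2$-solutions can be restricted to
subintervals and joined at a common endpoint.

\begin{theorem}\label{L2}
Suppose that \eqref{R} holds.\p
1) For all $s\in\RE$ and $\psi_s\in L^2(\RE^3)$ there is exactly one
$L^2$-solution $\psi(t)=U_{t,s}\psi_s$ with $\psi(s)=\psi_s$. The operators
$U_{t,s}$ form a strongly continuous unitary propagator.\p
2) Let $U^n_{t,s}$ be the propagator for $\rho_{1/n}*y$ and
$\rho_{1/n}*\alpha$, which is defined on any bounded interval for large $n$.
Then $U^n_{t,s}\to U_{t,s}$ strongly.\p
3) $U_{t,s}=e^{i(t-s)\Delta}$ for all $s,t\in I$ if and only if
$\V(I)=\{0\}$.\p
4) If some $y_j$ is in $H^{3/4}$ on a subinterval of $I$, then
$\V(I)\ne\{0\}$. If instead $N=1$, $e$ is a unit vector and
$$y(t)=e\sum_{n\ge1}2^{-3n/4}\cos(2^nt)\,,$$
then $y\in C^{3/4}$ and $U_{t,s}=e^{i(t-s)\Delta}$ for every $\alpha$.
\end{theorem}
\begin{proof}
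1) By \eqref{trace} and Theorem \ref{charge}, the $L^2$-solutions on
$I=[s,t]$ are the functions \eqref{duh} with $f=e^{-is\Delta}\psi_s$ and
$q\in\V(I)$ such that
\begin{equation}\label{ce}
\la p,(K+\alpha)q\ra=\la Sp,f\ra\qquad\text{for all }p\in\V(I)\,.
\end{equation}
For short $I$ this has a unique solution, by \eqref{coercive} and the
Lax--Milgram theorem, and $\|q\|_\V\lesssim\|f\|_2$. Taking $p=q$ and using
\eqref{optical},
$$
\|f+iSq\|_2^2=\|f\|_2^2+2\,{\rm Im}\,\la Sq,f\ra+\|Sq\|_2^2=\|f\|_2^2\,.
$$
Joining short intervals, we get a unique forward solution, of constant norm.
The map $\psi(t)\mapsto\bar\psi(-t)$ turns the backward problem into the
forward problem for $y(-t)$ and $\alpha(-t)$. So the $U_{t,s}$ are unitary and
$U_{t,r}U_{r,s}=U_{t,s}$. Joint strong continuity follows from
$U_{t,s}=U_{t,0}U_{s,0}^*$.

2) It suffices to consider a short interval $I=[s,t]$. We mark the mollified
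objects with $n$ and omit $j$. Let $w_\delta$ be defined as $w$, with the
integral restricted to times at distance less than $\delta$. We first show
the pointwise bound
\begin{equation}\label{wn}
w^n_\delta\lesssim w_{\delta+3h}\,,\qquad h=1/n\,.
\end{equation}
At any time $a$, Cauchy--Schwarz gives
$$
\frac1h\int_{|z|<3h}|y(a+z)-y(a)|\,dz\lesssim h^{3/4}w_{3h}(a)^{1/2}\,.
$$
The left side controls $h|\dot y^n(a+u)|$ for $|u|\le2h$, and this bounds the
part $|u|\le2h$ of $w^n_\delta(a)$. It also controls $|y^n(a)-y(a)|$. For
$|u|>2h$ it remains to use
$$|y^n(a+u)-y(a)|^2\le\int\rho_h(z)\,|y(a+u-z)-y(a)|^2\,dz$$
and $|u-z|\le\frac32|u|$. This proves \eqref{wn}.

The constants in Section 2 are uniform in $n$, so $\|q^n\|_{\V^n}$ is
bounded. Along a subsequence, $q^n\to q$ weakly in $H^{1/4}$, strongly in
$L^2$ and almost everywhere. By Fatou's lemma $q\in\V(I)$. Fix $p\in\V(I)$;
by \eqref{wn} the norms $\|p\|_{\V^n}$ are bounded. We pass to the limit in
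\eqref{ce}.

The terms with $K_0$ and $\alpha^n$ converge, by weak convergence in
$H^{1/4}\subset L^4$. Each term in the series for $Z^n$ converges, and the
tails are uniformly small by Lemma \ref{off}. The kernels $R^n$ converge
uniformly outside the $\delta$-neighbourhood of the diagonal. That
neighbourhood contributes at most $C(\int w_{\delta+3/n}|p|^2)^{1/2}$, which
is small for small $\delta$ and large $n$. Finally, $S^np$ and $S^nq^n$ are
bounded in $L^2$ and their Fourier transforms converge pointwise, so they tend
weakly to $Sp$ and $Sq$.

Thus $q$ is the solution of \eqref{ce}, and $U^n_{t,s}\psi_s\to U_{t,s}\psi_s$
weakly along the whole sequence. The norms are equal, so the convergence is
strong.

3) By \eqref{pde}, the evolution on $I$ is free exactly when $q=0$ for every
$f$. By \eqref{ce} this means that $S=0$ on $\V(I)$. In that case apply $S$ to
$1_{(-\infty,t]}p$, where $p\in\V(I)$ has only its $j$-th component nonzero.
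The Fourier transform at $k=0$ gives $\int_{-\infty}^tp_j=0$ for all $t$.
Hence $\V(I)=\{0\}$. The converse is clear.

4) If $y_j$ is in $H^{3/4}$ on an open interval, then $w_j$ is locally
integrable there, so $\V(I)$ contains nonzero smooth functions.

The lacunary series is in $C^{3/4}$, as one sees by splitting it at
$2^n\sim|t-s|^{-1}$. Let $\hat\varphi\in C_0^\infty(\frac12,2)$ with
$\hat\varphi(1)=1$. For $h=2^{-n}$ and every $t$,
\begin{align*}
\frac14&=h^{-3/2}\Big|\int\varphi_h(u)\,(y(t-u)-y(t))\,du\Big|^2\\
&\lesssim\int h^{-5/2}\la u/h\ra^{-10}|y(t-u)-y(t)|^2\,du\,.
\end{align*}
The sum over $n$ of the last integrals is at most $C(w(t)+1)$. So
$w\equiv\infty$, and $\V(I)=\{0\}$ for all $I$.
\end{proof}

We come to the main theorem. Recall that for $m=1$ the curves are only assumed
continuous and non-colliding, with $\alpha\in L^2_{loc}$, and that for $m=2$
we also assume $\vs$ and $\alpha$ continuous.

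\begin{theorem}\label{main}
Let $m\in\{1,2\}$, $\beta_1=1/4$, $\beta_2=3/4$. The following are
equivalent.\p
1) $y\in H^{1+\beta_m}_{loc}(\RE)$ and $\alpha\in H^{\beta_m}_{loc}(\RE)$.\p
2) Condition \eqref{R} holds, $U_{t,s}D_m(s)\subset D_m(t)$ for all $s,t$, and
for each $\psi_s\in D_m(s)$ the coordinates of $U_{t,s}\psi_s$ in
$H^m\oplus\CO^N$ are continuous in $t$.\p
3) For all $s$ and all $\psi_s\in D_m(s)$ there is a solution of class $m$ on
$\RE$ with $\psi(s)=\psi_s$.\p
4) Near every $s$ there is a solution of class $m$ with $q_j(s)\ne0$ for all
$j$.\p
When these hold, the solution in 3) is unique and equals $U_{t,s}\psi_s$.
Moreover $U_{t,s}$ is an isomorphism of $D_m(s)$ onto $D_m(t)$, whose norm is
locally bounded in $(t,s)$.
\end{theorem}
\begin{proof}
$1)\Rightarrow2)$. We have $y\in C^{3/4}$, so \eqref{R} holds. By time
reversal it suffices to consider $t\ge s$. Let $\psi_s\in D_m(s)$ have
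charges $q^0$. Fix $\chi\in C_0^\infty(\RE)$ with $\chi(0)=1$, and put
$$g=q^0\chi(\cdot-s)\,,\qquad f=e^{-is\Delta}\psi_s-iS_sg\,.$$
By Lemma \ref{reconstruct}, $f\in H^m$, and
$\psi^0(t):=e^{it\Delta}(f+iS_tg)$ has the form \eqref{ansatz} with charges
$g$. Also $\psi^0(s)=\psi_s$. By Lemmas \ref{traces} and \ref{lower},
$$\Phi:=Tf-(K+\alpha)g\in H^{\beta_m}_{loc}\,.$$
If $m=2$, then \eqref{trace} gives $\Phi_j(t)=B_j(t)\psi^0(t)$, so that
$\Phi(s)=0$. For both values of $m$, (A2) therefore shows that
$1_{[s,\infty)}\Phi\in H^{\beta_m}_{loc}$.

Let $q$ be the charge of the $L^2$-solution, and put
$r=1_{[s,\infty)}(q-g)\in H^{1/4}_{loc}$. For $t\ge s$,
\begin{equation}\label{rep}
U_{t,s}\psi_s=e^{it\Delta}\big(f+iS_t(g+r)\big)\,.
\end{equation}
By \eqref{trace}, the boundary condition becomes
$$K_0r=1_{[s,\infty)}\Phi-(L+\alpha)r\,.$$
This holds on all of $\RE$, since both sides are in $H^{-1/4}_{loc}$ and are
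supported in $[s,\infty)$. All the operators are causal, so the behaviour of
$r$ at large times plays no role. On distributions with support bounded from
the left, $K_0=(4\pi)^{-1}e^{-i\pi/4}\partial_t^{1/2}$ is inverted by
convolution with a multiple of $t_+^{-1/2}$, which gains half a derivative
locally. By Lemma \ref{lower}, for $\sigma\ge1/4$,
$$
r\in H^\sigma_{loc}\quad\Longrightarrow\quad
r\in H_{loc}^{\min(\sigma+1/8,\,\beta_m+1/2)}\,.
$$
After at most eight steps $r\in H_{loc}^{\beta_m+1/2}$. By \eqref{rep} and
Lemma \ref{reconstruct}, $U_{t,s}\psi_s$ is a solution of class $m$,
continuous up to $t=s$. This proves 2). Every step is a linear estimate with
a constant locally uniform in $s$, so we also get the bound on $U_{t,s}$. Its
inverse is $U_{s,t}$.

$2)\Rightarrow3)$. Write
$\psi(t)=U_{t,s}\psi_s=\phi+\sum_jq_j'\G^1_j$, with $(\phi,q')$ continuous in
$H^1\oplus\CO^N$. We first check that $q'$ is the function $q$ in
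\eqref{pde}. We have
$$i\dot\psi=(1-\Delta)\phi-\psi+\sum_j(q_j'-q_j)\delta_{y_j}\,.$$
Pair this with $\eta_\ell=\eta((\cdot-y_j(t))/\ell)$, where
$\eta\in C_0^\infty$ equals one on the unit ball, and integrate over
$[t,t+\ell^2]$. The terms with $\phi$ and the integral of $\psi$ are
$O(\ell^{5/2})$. The function $z\mapsto\la\eta_\ell,\G(\cdot-z)\ra$ is
$O(\ell^2)$, with gradient $O(\ell)$. By \eqref{R} and the continuity of $q'$
we get $\int_t^{t+\ell^2}(q_j'-q_j)=o(\ell^2)$. So $q=q'$ almost everywhere.

Each $D_m(s)$ contains elements with all charges nonzero. Hence
$y\in H^{5/4}_{loc}$, by the last sentence of Theorem \ref{necessity}. So
smooth test functions are allowed in \eqref{bc}, and $\psi$ is a solution of
class $m$.

$3)\Rightarrow4)$ follows by choosing a datum with all charges nonzero, and
$4)\Rightarrow1)$ is Theorem \ref{necessity}.

It remains to prove uniqueness. Under 1), any solution of class $m$ has
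$q\in H^{1/4}_{loc}$, by Lemma \ref{apriori}. It satisfies \eqref{ce} for
smooth $p$ supported in the interior of $I$, and these are dense in $\V(I)$ by
(A2). So it is an $L^2$-solution, and Theorem \ref{L2} applies.
\end{proof}

\begin{remark}\label{formeq}
Let $y$ be locally absolutely continuous and let $\psi$ have the form
\eqref{ansatz} with $m=1$. For $\chi(t)=\eta+\sum_jp_j\G^1_j(t)$, with fixed
$\eta\in H^1(\RE^3)$ and $p\in\CO^N$, equation \eqref{weak} means
\begin{equation}\label{weak2}
i\frac d{dt}\la\chi,\psi\ra=F(t)(\chi,\psi)
+i\sum_j\bar p_j\,\vs_j\cdot\la\G_j^1,\nabla(\psi-q_j\G^1_j)\ra\,.
\end{equation}
The last sum is $\la\dot\chi,\psi\ra$, where the odd term
$\la\G,\nabla\G\ra$ is given the value zero, as in \cite[Remark 2.4]{P}. For
$p=0$, \eqref{weak2} is \eqref{pde}. Pairing \eqref{pde} with
$\G_{j,\epsilon}=J_\epsilon*\G^1_j$ gives
$$
i\frac d{dt}\la\G_{j,\epsilon},\psi\ra=(J_\epsilon*\phi)(y_j)
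-\la\G_{j,\epsilon},\psi\ra
+i\vs_j\cdot\la\G_{j,\epsilon},\nabla(\psi-q_j\G^1_j)\ra\,.
$$
Hence \eqref{weak2} holds for $\chi=\G_j^1$ if and only if, as distributions
in time,
$$
(J_\epsilon*\phi)(y_j)\to\Big(\alpha_j+\frac1{4\pi}\Big)q_j
-\sum_{l\ne j}\G(y_j-y_l)q_l\,.
$$
This is \eqref{bc}. So the solutions of class 1 are exactly the solutions of
\eqref{weak} which are continuous in the form domain. If $\vs$ and $\alpha$
are continuous, so are the energy $F(t)(\psi,\psi)$ and the right side of
\eqref{weak2}, and the equation holds at every time. In particular $U_{t,s}$
is the propagator of \cite{P} when $N=1$, $\alpha$ is constant and
$y\in C^2$.
\end{remark}

\begin{remark}
Let $\alpha$ be constant. There is a flow on the form domains if
$y\in C^{1,\gamma}$ with $\gamma>1/4$. There is one also if $\vs$ has locally
bounded variation, for instance for polygonal paths, and for some unbounded
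velocities. There is none for the $C^{1,1/4}$ curve
$e\sum_n2^{-5n/4}\cos(2^nt)$, which is not in $H^{5/4}_{loc}$. Likewise, for
the boosted domains $C^{1,\gamma}$ suffices when $\gamma>3/4$, and
$C^{1,3/4}$ does not.
\end{remark}

\section{Appendix: Sobolev spaces on the line}
The facts (A1)--(A3) are classical; see \cite{LM} and \cite{RS}.
\smallskip\p
(A1) For $0<\sigma<1$, on $\RE$ or on an interval, the $H^\sigma$ norm is
equivalent to $\|g\|_2+[g]_\sigma$, where
$$[g]_\sigma^2=\iint\frac{|g(t)-g(s)|^2}{|t-s|^{1+2\sigma}}\,ds\,dt\,.$$
In particular, Lipschitz maps vanishing at zero act on $H^\sigma$. On $\RE$,
$[g]^2_\sigma$ is a multiple of $\int|\omega|^{2\sigma}|\hat g|^2$, and
$\|g\|_4\le C[g]_{1/4}$ for $g\in H^{1/4}$. By duality
$L^{4/3}\subset H^{-1/4}$.
\smallskip\p
(A2) Let $|\sigma|<1/2$. Multiplication by $1_{(-\infty,t]}$ is uniformly
bounded on $H^\sigma(\RE)$ and strongly continuous in $t$. The space
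$C_0^\infty(a,b)$ is dense among the elements of $H^\sigma$ supported in
$[a,b]$, and no nonzero element is supported at a point. On $H^{3/4}(\RE)$ the
same multiplication is bounded on the functions vanishing at $t$.
\smallskip\p
(A3) The product $H^a\times H^b\to H^c$ is bounded if $a+b>0$,
$c\le\min(a,b)$ and $c<a+b-1/2$. Compactly supported $C^{1/4}$ functions are
multipliers of $H^c$ for $0\le c<1/4$.
\smallskip\p
(A4) Let $\varphi$ be a Schwartz function such that $\hat\varphi$ has no zero
on one of the intervals $\pm[\frac12,2]$, and let
$\varphi_h=h^{-1}\varphi(\cdot/h)$. If $Y\in L^2(\RE)$ is real, $I$ is open
and
$$\sum_{h\in2^{-\mathbb N}}h^{-2\gamma}\|\varphi_h*Y\|^2_{L^2(I)}<\infty\,,$$
then $Y\in H^\gamma_{loc}(I)$.

To see this, choose a Schwartz function $\tilde\varphi$, with spectrum in that
interval, such that the Fourier transforms of $\tilde\varphi_h*\varphi_h$ form
a dyadic partition of unity on a half-line. Up to a smooth function,
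$Y=2\,{\rm Re}\sum_h\tilde\varphi_h*\varphi_h*Y$. The terms
$\tilde\varphi_h*(1_I\,\varphi_h*Y)$ add up to an element of $H^\gamma(\RE)$.
The remaining terms are $O(h^\infty)$, with all their derivatives, on compact
subsets of $I$.

\end{document}
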